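\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\title[Diffeomorphism classification of toric Fano varieties]{Diffeomorphism classification of smooth toric Fano varieties of pseudo-index at least two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14M25; Secondary 57S12, 57R19, 57R20, 14J45}
\keywords{cohomological rigidity, smooth toric Fano varieties, Pontryagin classes, primitive relations, signed fan equivalence}

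\begin{document}
\begin{abstract}
We classify the smooth toric Fano varieties of pseudo-index at least two up to diffeomorphism, in every dimension. The integral cohomology ring with its Pontryagin classes is a complete invariant, and every isomorphism of these data is induced by a diffeomorphism.
\end{abstract}
\maketitle

\section{Introduction}

Different fans can define diffeomorphic smooth complete toric varieties, and it is a basic problem of toric topology to decide when they do. Masuda and Suh~\cite{MS} asked whether the integral cohomology ring suffices. Fu, Gong, Ivanov and Li~\cite{FGIL} have shown that it does not. Their examples are bundles $\mathbb P(\C\oplus L_{u\pm v})$ with $uv=0$, so they have the same Pontryagin classes as well.

The problem remains open for smooth toric Fano varieties. Higashitani--Kurimoto--Masuda~\cite{HKM} and Choi~\cite{Choi} solved it in complex dimension at most four, starting from the finite list of such varieties. Higashitani and Tu~\cite{HT} solved it for Fano generalized Bott manifolds whose projective fibers have dimension at least two. Cho~\cite{Cho} proved that a cohomology ring isomorphism between smooth toric Fano varieties which preserves all Chern classes comes from an isomorphism of varieties. A diffeomorphism, however, need not preserve the Chern classes, nor carry any ample class to an ample class.

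We give a classification by diffeomorphism invariants, with no restriction on the dimension or the Picard number. The \emph{pseudo-index} of a Fano manifold is the least anticanonical degree of a rational curve. Following~\cite{HT}, two fans are \emph{signed fan equivalent} if there are an isomorphism of their simplicial complexes and a lattice isomorphism which matches the corresponding primitive ray generators up to sign.

\begin{theorem}\label{thm:main}
For smooth toric Fano varieties $X$ and $X'$ of pseudo-index at least two, the following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $X$ and $X'$ are diffeomorphic.
\item $X$ and $X'$ are homeomorphic.
\item There is a graded ring isomorphism $H^*(X';\Z)\to H^*(X;\Z)$ preserving the total Pontryagin class.
\item The fans of $X$ and $X'$ are signed fan equivalent.
\end{enumerate}
Moreover, every isomorphism as in \textup{(3)} is induced by a diffeomorphism.
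\end{theorem}

A spin Fano manifold has even first Chern class, and hence pseudo-index at least two. The cohomology of a toric manifold is generated in degree two, so the ring determines the Steenrod squares and, by Wu's formula, the class $w_2$. This gives the following.

\begin{corollary}
A spin toric Fano manifold is determined up to diffeomorphism, among all smooth toric Fano varieties, by its integral cohomology ring and its Pontryagin classes.
\end{corollary}

Our proof also covers many varieties of pseudo-index one. Call a smooth toric Fano variety \emph{tame} if none of its primitive relations has one of the four forms
\begin{equation}\label{eq:four}
\begin{aligned}
v_1+v_2&=w, &\qquad v_1+v_2+v_3&=2w,\\
v_1+v_2+v_3+v_4&=3w, & v_1+v_2+v_3+v_4&=2w+w'.
\end{aligned}
\end{equation}
Call it \emph{split} if every primitive collection of the form $\{v,-v\}$ is disjoint from all other primitive collections. Varieties of pseudo-index at least two are tame and split.

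\begin{theorem}\label{thm:general}
Let $X$ and $X'$ be tame smooth toric Fano varieties, and let $\psi\colon H^*(X';\Z)\to H^*(X;\Z)$ be a graded ring isomorphism preserving the total Pontryagin class.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Some lattice isomorphism matches the primitive ray generators of the two fans bijectively up to sign.
\item If $X$ and $X'$ are split, then their fans are signed fan equivalent and $\psi$ is induced by a diffeomorphism.
\end{enumerate}
\end{theorem}

The hypothesis on $\psi$ is an identity in cohomology between even power sums of divisor classes. The main step is to show that this identity already holds modulo the quadratic relations alone. We remove the other relations one at a time, using a filtration which takes the place of a classification list or a tower structure. The quadratic relations leave an ambiguity generated by certain reflections, and we realize these by explicit diffeomorphisms.

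We do not prove that a ring isomorphism automatically preserves the Pontryagin classes. Thus the cohomological rigidity problem for toric Fano varieties is not settled here; see Section~\ref{sec:exceptional}.

\section{A filtration of the ideal of relations}\label{sec:filtration}

Let $X$ be a smooth toric Fano variety with primitive ray generators $v_1,\ldots,v_m$, simplicial complex $K$, and invariant divisor classes $D_1,\ldots,D_m$. Its primitive collections are the minimal nonfaces of $K$. Put $S=\Sym H^2(X;\Q)$, with $H^2$ in degree one, and $F_U=\prod_{i\in U}D_i\in S$. Then
$$
H^*(X;\Q)=S/I,\qquad I=(F_U\mid U\notin K),\qquad p(X)=\prod_{i=1}^m(1+D_i^2).
$$
We identify $C\in H_2(X;\Z)$ with the relation $\sum d_iv_i=0$, where $d_i=D_i\cdot C$. Its \emph{degree} is $\deg C=\sum d_i$, and its \emph{negative support} is $\{i\mid d_i<0\}$. Elements of $S$ are polynomial functions on $H_2(X;\Q)$. We use the following standard facts \cite{Batyrev,CLS}.
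\begin{enumerate}[label=(\alph*)]
\item Each $D_i$ is primitive in $H^2(X;\Z)$, and some linear functional is positive on all the $D_i$. Moreover, $F_U\in I$ if and only if $U\notin K$.
\item The $F_P$, for $P$ a primitive collection, form a basis of $I/S_{>0}I$. Indeed, the linear relations form a regular sequence on the Stanley--Reisner ring.
\item If $\omega$ is ample, the sets $\{i\mid x_i=0\}$ arising from expressions $\omega=\sum x_iD_i$ with real $x_i\geq0$ are exactly the faces of $K$. Hence a nonzero relation whose negative support is a face has positive degree.
\end{enumerate}

Call a nonzero relation $C$ \emph{elementary} if all $d_i\leq1$ and its negative support $Q$ is a face. We write it as
\begin{equation}\label{eq:elementary}
\sum_{i\in T}v_i=\sum_{j\in Q}a_jv_j,\qquad p=|T|,\qquad \sum_{j\in Q}a_j\leq p-1,
\end{equation}
where $T\cap Q=\emptyset$, and the inequality follows from (c).

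For any $U\subset\{1,\ldots,m\}$, there is a unique expression $\sum_{i\in U}v_i=\sum b_iv_i$ with nonnegative integers $b_i$ supported on a face. Let $C_U$ be the relation with coefficients $\mathbf 1_U(i)-b_i$. It is zero if $U\in K$ and elementary otherwise. For a primitive collection it is the primitive relation.

\begin{lemma}\label{lem:elementary}
Let $C$ be an elementary relation as in \eqref{eq:elementary}.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $C_U=C$ if and only if $T\subset U$ and $(U\setminus T)\cup Q\in K$. In particular $C=C_T$ and $T\notin K$.
\item If $U\subset U'$ and $\omega$ is ample, then $\omega\cdot C_U\leq\omega\cdot C_{U'}$, with equality only if $C_U=C_{U'}$.
\item If $\deg C=1$, then every nonface contained in $T\cup Q$ contains $T$. In particular $C$ is a primitive relation.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $C_U=C$ exactly when the numbers $\mathbf 1_U(i)-d_i$ are nonnegative and supported on a face. This is (1).

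If $\omega=\sum x_iD_i$ with $x_i\geq0$, then $\omega\cdot C_U=\sum_{i\in U}x_i-\sum b_ix_i$. By (c) the last sum can be made zero. Therefore
$$
\omega\cdot C_U=\min\Bigl\{\sum_{i\in U}x_i\Bigm| x_i\geq0,\ \sum x_iD_i=\omega\Bigr\},
$$
which is monotone in $U$. A linear function which is nonnegative on the open ample cone and vanishes at one of its points is zero. This proves (2).

If $\deg C=1$ and $U\subset T\cup Q$ is a nonface, then $1\leq\deg C_U\leq\deg C_{T\cup Q}=1$. Hence $C_U=C$ by (2), and $T\subset U$ by (1).
\end{proof}

From now on, assume that $X$ is tame. The nonfaces with two elements are then the sets $\{i,\bar\imath\}$ with $v_{\bar\imath}=-v_i$. We call them \emph{pairs}, and we call an index \emph{single} if it belongs to no pair. Let $J\subset I$ be the ideal generated by the products over the pairs, that is, by the quadratic part of $I$.

Let $C$ be an elementary relation such that $T$ contains no pair. Define $\fn_C\subset S$ to be the ideal generated by
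\begin{itemize}
\item the $F_U$ with $U\cap(T\cup Q)=\emptyset$ and $U\cup Q\notin K$, and
\item the $D_{\bar\imath}$ for the pairs $\{i,\bar\imath\}$ with $i\in T$.
\end{itemize}
Then $J\subset\fn_C$: a pair which meets $T$ is covered by a generator of the second kind, and any other pair by a generator of the first kind.

Let $C^*$ be obtained from $C$ by adding $a_{\bar\imath}$ times the relation $v_i+v_{\bar\imath}=0$ for each pair with $i\in T$ and $\bar\imath\in Q$. The coefficients of $C^*$ are positive on $T$ and agree with those of $C$ at the single indices. Every listed generator of $\fn_C$ is a nonempty product of linear forms vanishing on $C^*$. Choosing $z\in H^2(X;\Q)$ with $z\cdot C^*=1$, we obtain
\begin{equation}\label{eq:Bz}
S/\fn_C=B[z],
\end{equation}
where $B$ is a graded quotient of $\Sym\bigl((C^*)^\perp\bigr)$ with $B_0=\Q$. In this ring $F_T$ is a polynomial of degree $p$ in $z$ whose leading coefficient is a positive number.

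The next lemma is modeled on the stratification of the unstable locus in geometric invariant theory~\cite{Kirwan}. We say that a power series lies in a homogeneous ideal if all its homogeneous components do.

\begin{lemma}\label{lem:filtration}
Let $f$ be a power series in $I$. Suppose that
$$
f\in(F_T)+\fn_C\quad\Longrightarrow\quad f\in\fn_C
$$
for every elementary relation $C$ such that $T$ contains no pair. Then $f\in J$.
\end{lemma}
\begin{proof}
Choose a generic ample class $\omega$, and list the elementary relations as $C_1,\ldots,C_N$ with $\omega\cdot C_l$ strictly increasing. Put
$$
I_l=J+\bigl(F_U\mid C_U\in\{C_l,\ldots,C_N\}\bigr).
$$
Thus $I_1=I$ and $I_{N+1}=J$. Assume that $f\in I_l$, and let $C=C_l$. By Lemma~\ref{lem:elementary}(1), $I_l=I_{l+1}+(F_T)$. If $T$ contains a pair, then $I_l=I_{l+1}$. Otherwise we claim that
$$
F_T\,\fn_C\subset I_{l+1}\subset\fn_C.
$$

If $F_U$ is a generator of $\fn_C$ of the first kind, then $C_{T\cup U}$ comes later than $C$ by Lemma~\ref{lem:elementary}. For a generator of the second kind, $F_TD_{\bar\imath}\in J$. This gives the first inclusion. For the second, suppose that $C_U$ comes later than $C$, and put $U_0=U\setminus(T\cup Q)$. If $U_0\cup Q$ were a face, then $U$ would be contained in the set $T\cup Q\cup U_0$, whose relation is $C$. This contradicts Lemma~\ref{lem:elementary}(2). Hence $F_{U_0}$ and $F_U$ lie in $\fn_C$.

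Now write $f=F_Tg+h$ with $h\in I_{l+1}$. The hypothesis gives $F_Tg\in\fn_C$. Since $F_T$ is not a zero divisor in $B[z]$, we have $g\in\fn_C$, and so $f\in I_{l+1}$.
\end{proof}

\section{The Pontryagin classes}\label{sec:pontryagin}

Let $X$, $X'$ and $\psi$ be as in Theorem~\ref{thm:general}. We identify the cohomology rings by $\psi$ and mark the data of $X'$ with primes. The two varieties share $S$, $I$, $J$, the number $m$ of rays, and, by (b), the number $k$ of pairs.

Let $H_j$ and $E_j$ be the divisor classes of the $j$th pair of $X$, and $\gamma_j$ its relation. Put
$$
t_j=H_j+E_j,\qquad u_j=H_j-E_j,\qquad \Lambda=\bigcap_{j=1}^k\gamma_j^\perp\subset H^2(X;\Q).
$$
Then $t_j\cdot\gamma_l=2\delta_{jl}$ and $H^2(X;\Q)=\Lambda\oplus\bigoplus_j\Q t_j$. The space $\Lambda$ is spanned by the $u_j$ and the $D_i$ with $i$ single. The ring
$$
R=S/J=(\Sym\Lambda)[t_1,\ldots,t_k]/(t_j^2-u_j^2\mid 1\leq j\leq k)
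$$
is free over $\Sym\Lambda$ on the squarefree monomials in the $t_j$. The same statements hold with primes.

\begin{lemma}\label{lem:pairs}
After renumbering the pairs of $X'$, there is a set $L\subset\{1,\ldots,k\}$ with the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The $u_l$ with $l\in L$ are nonzero and pairwise nonproportional, and they satisfy $t_l'=\pm u_l$ and $u_l'=\pm t_l$.
\item For $j\notin L$ we have $t_j'=\pm t_j$. If $u_j=\lambda u_l$ with $l\in L$, then $u_j'=\pm\lambda t_l$. Otherwise $u_j'=\pm u_j$.
\end{enumerate}
In particular, $(t_j')^2=t_j^2$ in $R$ for all $j$.
\end{lemma}
\begin{proof}
Consider a pair of $X'$, and write $4H'E'=\sum c_j(t_j^2-u_j^2)$ in $S$. This quadratic form has rank at most two, so there are two possibilities.

In the first, only one $c_j$ is nonzero. Unique factorization and (a) then give $\{\pm t',\pm u'\}=\{\pm t_j,\pm u_j\}$. In the second, two coefficients $c_i,c_j$ are nonzero, $c_iu_i^2+c_ju_j^2=0$, and $4H'E'=c_it_i^2+c_jt_j^2$. The integral reflection $y\mapsto y-(y\cdot\gamma_j)t_j$ interchanges the lines spanned by the two linear factors, so it sends $H'$ to $\pm E'$. Hence $t'$ and $u'$ are nonzero multiples of $t_i$ and $t_j$ in some order.

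Group the pairs of $X$ according to the subspace $\Q u_j$. Each product $H'E'$ involves only one group. Since these products form a basis of the quadratic part of $I$, a group with $r$ members corresponds to exactly $r$ pairs of $X'$.

In the group with $u_j=0$ we have $(u')^2=0$ in $R$. As $\Sym\Lambda'$ embeds in $R$, this forces $u'=0$, and then $t'=\pm t_j$ for some $j$.

In a group with $\Q u_j=\ell\neq0$, the classes $t',u'$ are nonzero and lie on the $r+1$ lines $\ell$ and $\Q t_j$. The $r$ classes $t'$ are independent modulo $\Lambda'$. So they occupy $r$ of these lines, and all the $u'$ lie on the remaining one. If that line is $\ell$, only the first possibility occurs, and $(t_j',u_j')=(\pm t_j,\pm u_j)$.

If the remaining line is $\Q t_l$, put $l$ in $L$. One pair has $(t_l',u_l')=(\pm u_l,\pm t_l)$. Each of the others has $t_j'=ct_j$ for some $c\in\Q$, and $u_j'\in\Q t_l$. Since $u_j'\cdot\gamma_j=0$, we have $2c=t_j'\cdot\gamma_j=2H_j'\cdot\gamma_j$, so $c\in\Z$. Similarly $u_j\in\Q t_l'$ gives $2/c=t_j\cdot\gamma_j'=2H_j\cdot\gamma_j'$. Thus $c=\pm1$. Finally, the equality $(u_j')^2=u_j^2$ in $R$ determines $u_j'$ up to sign.
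\end{proof}

We now come to the main step. For generalized Bott manifolds, a related comparison of power sums appears in~\cite[Lemma~3.9]{HT}.

\begin{proposition}\label{prop:lift}
The power series
$$
f=\sum_{i\ \mathrm{single}}\bigl(e^{D_i}+e^{-D_i}\bigr)-\sum_{i\ \mathrm{single}}\bigl(e^{D_i'}+e^{-D_i'}\bigr)
$$
lies in $J$. Here the two sums run over the single indices of $X$ and of $X'$, respectively.
\end{proposition}
\begin{proof}
By Newton's identities, $\sum_{i=1}^mD_i^{2r}\equiv\sum_{i=1}^m(D_i')^{2r}$ modulo $I$ for all $r\geq0$. For $r\geq1$ we have $H_j^{2r}+E_j^{2r}=t_j^{2r}$ in $R$, so the contributions of the pairs cancel by Lemma~\ref{lem:pairs}. Hence $f\in I$.

We apply Lemma~\ref{lem:filtration}. Let $C$ be an elementary relation such that $T$ contains no pair, so that $p\geq3$. In the completion of \eqref{eq:Bz}, write
$$
f=\sum_{s\in\Z}\varphi_se^{sz},
$$
where $\varphi_s$ lies in the completion of $B$ and collects the terms whose exponent has value $s$ on $C^*$. Suppose, for a contradiction, that this is a nonzero multiple of $F_T$.

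Let $r$ be the least degree in which some $\varphi_s$ has a nonzero component $\varphi_{s,r}\in B_r$. Modulo $B_{>0}$, the element $F_T$ is a nonzero multiple of $z^p$. Taking the part of lowest degree in $B$, we find that $z^p$ divides $\sum_s\varphi_{s,r}e^{sz}$. That is,
\begin{equation}\label{eq:moments}
\sum_ss^l\varphi_{s,r}=0\qquad(0\leq l<p).
\end{equation}
By the Vandermonde determinant, at least $p+1$ of the $\varphi_{s,r}$ are nonzero. The same reasoning shows that any nonzero multiple of $F_T$ of this form involves at least $p+1$ exponentials $e^{sz}$.

Let $\cA$ and $\cA'$ be the multisets of the numbers $|D_i\cdot C^*|$ and $|D_i'\cdot C^*|$ over the single indices. Both have $m-2k$ entries. The nonzero entries of $\cA$ are a $1$ for each single $i\in T$ and $a_j$ for each single $j\in Q$.

We first prove that $\cA=\cA'$. If not, then $r=0$, and \eqref{eq:moments} gives
\begin{equation}\label{eq:even}
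\sum_{s\in\cA}s^{2l}=\sum_{s\in\cA'}s^{2l}\qquad(0\leq2l<p).
\end{equation}

\smallskip
\emph{Case 1: $p\geq5$.}
Put $h=\lfloor(p-1)/2\rfloor\geq2$. Let $M$ be the largest number whose multiplicities in $\cA$ and $\cA'$ differ. Then $M\geq2$ by \eqref{eq:even}. Delete the entries larger than $M$ and the common copies of $M$. One multiset still contains $M$, while the other has all entries at most $M-1$. By \eqref{eq:elementary}, their common sum of squares $W$ satisfies
$$
W\leq p+M(p-1)<p(M+1).
$$
The polynomial $s^{2h-2}(s^2-1)$ is nonnegative on $\Z$ and has the same sum over both multisets. Therefore
$$
M^{2h-2}(M^2-1)\leq W\,(M-1)^{2h-4}M(M-2).
$$
This is impossible for $M=2$. For $M\geq3$, Bernoulli's inequality gives
\begin{align*}
p&>\Bigl(\frac M{M-1}\Bigr)^{2h-4}\frac{M(M-1)}{M-2}\geq\frac{M(M+2h-5)}{M-2}\\
&=M+2h-3+\frac{2(2h-3)}{M-2}\geq2h+2,
\end{align*}
since $M+2/(M-2)\geq5$ for integers $M\geq3$. This contradicts the definition of $h$.

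\smallskip
If $p\leq4$, tameness and Lemma~\ref{lem:elementary}(3) leave only the next two cases. In both we regard $C^*$ as a relation among the rays of $X'$. Since $J$ vanishes at $C^*$, at most one member of the $j$th pair of $X'$ has a nonzero coefficient. By Lemma~\ref{lem:pairs}, the absolute values of the two coefficients are $0$ and $|t_j\cdot C^*|$. In particular, any two rays in the support of this relation span a cone of $X'$, and so the support has at least three elements.

\smallskip
\emph{Case 2: $p\leq4$ and all $a_j=1$.}
Put $q=|Q|$, so that $p+q\leq7$, and let $\nu$ be the number of pairs contained in $T\cup Q$. The nonzero entries of $\cA$ are at most seven ones. By \eqref{eq:even}, the nonzero entries of $\cA'$ are obtained by replacing four of these ones by a two. Thus, on $X'$, the relation $C^*$ has $1+\nu$ coefficients $\pm2$, it has $p+q-4-2\nu$ coefficients $\pm1$, and its other coefficients vanish.

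Hence $\nu\leq1$, and the bound on the support shows that some coefficient is odd. The rays with odd coefficients are linearly dependent modulo $2$, so they form a nonface of $X'$. This nonface must have three elements. It follows that $p=4$, $q=3$ and $\nu=0$, so $C^*=C$ and $\deg C=1$. The nonface gives a cubic element of $I$ which does not vanish at $C$. But by Lemma~\ref{lem:elementary}(3), every $F_U\in I$ with $|U|\leq3$ vanishes at $C$. This is a contradiction.

\smallskip
\emph{Case 3: $p=4$ and $C$ is $\sum_{i\in T}v_i=2v_b$.}
Every $i\in T$ is single, for otherwise $\sum_{j\in T\setminus\{i\}}v_j=2v_b+v_{\bar\imath}$ would be a relation of degree zero whose negative support is a face. Hence $C^*=C$.

If $b$ is not single, the nonzero entries of $\cA$ and $\cA'$ are $(1,1,1,1)$ and $(2)$. The support on $X'$ would then have two elements, which is impossible. So $b$ is single, and the nonzero entries of $\cA$ are $(2,1,1,1,1)$. Those of $\cA'$ cannot be $(2,2)$, for the same reason. They are therefore eight ones.

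Write $D_b=-2z+\beta$ and $D_i=z+\alpha_i$ for $i\in T$, with $\beta,\alpha_i\in B_1$. Then $\varphi_2=e^{-\beta}$ and $\varphi_{-2}=e^\beta$. The series
$$
e^{2z}f-\varphi_2\prod_{i\in T}\bigl(e^z-e^{-\alpha_i}\bigr)
$$
is a multiple of $F_T$ involving only $1,e^z,e^{2z},e^{3z}$, so it is zero. The coefficient of $1$ gives $2\beta+\sum\alpha_i=0$, that is, $2D_b+\sum_{i\in T}D_i\in\fn_C$. Since all indices in $T\cup\{b\}$ are single, $\fn_C$ contains no nonzero linear form. This contradicts the positivity in (a).

\smallskip
We have proved that $\cA=\cA'$, and hence $r\geq1$. Let $c$ be the number of distinct entries of $\cA$ which are at least $2$. At most $2c+3$ of the $\varphi_s$ are nonzero, so $p+1\leq2c+3$. Together with \eqref{eq:elementary}, this gives
$$
\frac{c(c+3)}2\leq p-1\leq2c+1.
$$
Thus $c\leq2$. Since $p\geq3$ and $X$ is tame, either $p=4$ and $(a_j)=(2)$, or $p=6$ and $(a_j)=(2,3)$.

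In both cases the largest entry of $\cA$ is $M=p/2$, and it occurs once. The solutions of \eqref{eq:moments} supported on $-M\leq s\leq M$ are multiples of $(-1)^s\binom p{M-s}$. Hence $\varphi_{-M,r}=\varphi_{M,r}\neq0$. On the other hand, $\varphi_{\pm M}=e^{\pm\beta}-e^{\pm\beta'}$ for some $\beta,\beta'\in B_1$. These must be distinct, so $r=1$ and $\varphi_{-M,1}=-\varphi_{M,1}$. This final contradiction proves the proposition.
\end{proof}

\section{Recovering the divisor classes}\label{sec:divisors}

For $\varepsilon\in\{\pm1\}^k$, let $\pi_\varepsilon\colon R\to\Sym\Lambda$ be the homomorphism of $\Sym\Lambda$-algebras given by $t_j\mapsto\varepsilon_ju_j$. We write $\pi$ if all signs are positive, and $\pi_j$ if only the $j$th sign is negative.

Exponentials of distinct linear forms are linearly independent. By Proposition~\ref{prop:lift}, each $\pi_\varepsilon$ therefore carries the multiset of the $\pm D_i'$ with $i$ single onto that of the $\pm D_i$ with $i$ single. It also sends $u_j'$ to $\pm u_j$. Hence it restricts to an isomorphism $\Lambda'\to\Lambda$. Below, $\pi^{-1}$ denotes the inverse of this restriction and the map it induces on symmetric algebras.

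\begin{lemma}\label{lem:decomposition}
With $\Lambda_0=\Lambda\cap\Lambda'$, we have
$$
\Lambda'=\Lambda_0\oplus\bigoplus_{l\in L}\Q t_l\qquad\text{and}\qquad\Lambda=\Lambda_0\oplus\bigoplus_{l\in L}\Q u_l.
$$
\end{lemma}
\begin{proof}
Write $y\in\Lambda'$ as $y_0+\sum c_j(y)t_j$ with $y_0\in\Lambda$. We claim that $c_j=0$ for $j\notin L$. By Lemma~\ref{lem:pairs}, such a $c_j$ vanishes on $u_1',\ldots,u_k'$.

Suppose that $u_j\neq0$. The automorphism
$$
\pi_j\pi^{-1}\colon x\longmapsto x-2c_j(\pi^{-1}x)\,u_j
$$
of $\Lambda$ permutes a finite spanning set, so it has finite order. It fixes $u_j=\pm\pi(u_j')$, so it is unipotent. Thus it is the identity, and $c_j=0$.

Suppose that $u_j=0$, so that $t_j^2=0$ in $R$. Substitute $u_l$ for $t_l$ in Proposition~\ref{prop:lift} for all $l\neq j$, and take the coefficient of $t_j$. We get
$$
\sum_{i\ \mathrm{single}}c_j(D_i')\sinh\pi(D_i')=0.
$$
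Since $\pi$ is injective on $\Lambda'$, two terms whose arguments agree up to sign are equal. Linear independence gives $c_j(D_i')=0$ for all single $i$, and again $c_j=0$.

The first decomposition now follows because $t_l\in\Lambda'$ for $l\in L$. Applying $\pi$ gives the second.
\end{proof}

Thus $H^2(X;\Q)=\Lambda_0\oplus\bigoplus_{l\in L}\Q u_l\oplus\bigoplus_j\Q t_j$. For $l\in L$, define two reflections of this space, each fixing all the other summands:
$$
\sigma_l\colon u_l\longleftrightarrow t_l\qquad\text{and}\qquad\rho_l\colon u_l\longmapsto-u_l.
$$
Put $\sigma=\prod_{l\in L}\sigma_l$.

\begin{proof}[Proof of Theorem~\ref{thm:general}\textup{(1)}]
The involution $\sigma$ agrees with $\pi$ on $\Lambda'$, so it matches the single divisor classes of $X$ and $X'$ up to sign. By Lemma~\ref{lem:pairs}, $\sigma t_j=\pm t_j'$ and $\sigma u_j=\pm u_j'$, so it matches the classes of the pairs up to sign as well. After renumbering the rays,
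\begin{equation}\label{eq:sigma}
D_i'=\epsilon_i\,\sigma(D_i),\qquad\epsilon_i=\pm1,\qquad1\leq i\leq m.
\end{equation}
In particular $\sigma$ preserves $H^2(X;\Z)$. Hence $\sum d_iv_i=0$ if and only if $\sum\epsilon_id_iv_i'=0$, and $v_i\mapsto\epsilon_iv_i'$ defines a lattice isomorphism.
\end{proof}

Fix $l\in L$. We have $\sigma_lH_l=H_l$ and $\sigma_lE_l=-E_l$. For an index $i$ outside the $l$th pair, $D_i$ does not involve $t_l$, and so
\begin{equation}\label{eq:lambda}
\rho_lD_i=D_i-\lambda_iu_l\qquad\text{and}\qquad\sigma_lD_i=D_i+\lambda_iE_l
\end{equation}
for some $\lambda_i$. This number is an integer, since $\lambda_i=\sigma(D_i)\cdot\gamma_l$.

\section{Construction of a diffeomorphism}\label{sec:diffeo}

Assume now that $X$ and $X'$ are split. We show that each $\sigma_l$ is induced by a diffeomorphism of $X$. Say that two indices are in the same \emph{block} if they belong to exactly the same primitive collections of $X$. Every primitive collection is a union of blocks, and every pair is a block.

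\begin{lemma}\label{lem:couples}
Let $l\in L$. The indices $i$ outside the $l$th pair with $\rho_lD_i\neq D_i$ can be partitioned into two-element sets $\{i,i'\}$, each contained in a block, such that $\rho_lD_i=\pm D_{i'}$.
\end{lemma}
\begin{proof}
For $j\neq l$, the map $\rho_l$ either fixes $H_j$ and $E_j$ or interchanges them. So it suffices to consider single indices.

Let $I_0\subset\Sym\Lambda$ be generated by the $F_P$ for the primitive collections $P$ other than the pairs. These consist of single indices because $X$ is split. The ideal $I/J\subset R$ consists of the elements whose coefficients, in the basis of squarefree monomials in the $t_j$, lie in $I_0$. Define $I_0'$ in the same way. Then $\pi_\varepsilon(I_0')\subset I_0$. Both ideals have codimension $2^{-k}\dim H^*(X;\Q)$, so equality holds.

For $F\in I_0$, the element $\pi^{-1}F$ thus lies in $I$. Expand it in the above basis. Since $\rho_l=\pi_l\pi^{-1}$ on $\Sym\Lambda$, we obtain
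\begin{equation}\label{eq:congruence}
\rho_lF-F=(\pi_l-\pi)(\pi^{-1}F)\in u_lI_0.
\end{equation}

The involution $\rho_l$ preserves the multiset of the $\pm D_i$ with $i$ single. Choose an involution $\phi$ of the single indices with $\rho_lD_i=\pm D_{\phi(i)}$, and with $\phi(i)=i$ whenever $\rho_lD_i=\pm D_i$. By \eqref{eq:congruence} and (a), $\phi$ permutes the nonfaces consisting of single indices, and hence the primitive collections among them. By \eqref{eq:congruence} and (b),
$$
\phi(P)=P\qquad\text{and}\qquad\rho_lF_P=F_P
$$
for each such primitive collection $P$. Thus $i$ and $\phi(i)$ lie in the same block.

It remains to treat the indices with $\rho_lD_i=-D_i$, if there are any. Their classes lie on $\Q u_l$, so they are all equal by (a). Indices $i,j$ with $D_i=D_j$ lie in the same block. Indeed, if a primitive collection $P$ contained $i$ but not $j$, then $F_P=F_{(P\setminus\{i\})\cup\{j\}}$ would be a multiple of $F_{\widetilde P}$ for a primitive collection $\widetilde P\neq P$, contrary to (b).

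Since $K$ is not a cone, some primitive collection $P$ contains this block. Each two-element orbit of $\phi$ contributes the sign $+1$ to $\rho_lF_P=F_P$. Hence the number of indices with $\rho_lD_i=-D_i$ is even, and we divide them into two-element sets arbitrarily.
\end{proof}

The torus $G=\Hom(H^2(X;\Z),S^1)$ acts on $\C^m$ with weights $D_1,\ldots,D_m$. For an ample class $\omega$, it acts freely on the moment-angle manifold
$$
Z=\Bigl\{z\in\C^m\Bigm|\sum|z_i|^2D_i=\omega\Bigr\},
$$
and $Z/G$ is diffeomorphic to $X$~\cite[\S12.2]{CLS}. The line bundle associated with a character $D$ has first Chern class $D$. We need a more symmetric model. Let $\overline D_i$ be the average of the divisor classes in the block of $i$, and put
$$
\overline Z=\Bigl\{z\in\C^m\Bigm|\sum|z_i|^2\,\overline D_i=\omega\Bigr\}.
$$
Membership in $\overline Z$ depends only on the norms of the blocks of coordinates.

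\begin{lemma}\label{lem:average}
$\overline Z$ is a manifold, $G$-equivariantly diffeomorphic to $Z$. At each of its points, the vanishing coordinates form a face of $K$.
\end{lemma}
\begin{proof}
For $0\leq s\leq1$, put $D_i^s=(1-s)D_i+s\overline D_i$ and $\mu_s(z)=\sum|z_i|^2D_i^s$. By (a), this is a proper family of $G$-invariant maps. Suppose that $\mu_s(z)=\omega$. By (c), the union of the blocks on which $z$ vanishes identically is a face. Since primitive collections are unions of blocks, $\{i\mid z_i=0\}$ is a face too. Extend it to a maximal face $\tau$.

The classes $D_i$ with $i\notin\tau$ form a basis of $H^2(X;\Z)$. By maximality, the complement of $\tau$ has at most one index in each block. Replacing such an index $i$ by another index $j$ of its block gives the complement of an adjacent maximal face. This does not change the determinant of the basis: on the curve of the common wall, $D_i$ and $D_j$ have value $1$ and the other basis elements have value $0$. By multilinearity, the $D_i^s$ with $i\notin\tau$ form a basis over $\mathbb R$.

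Hence $\omega$ is a regular value of every $\mu_s$, and the equivariant form of Ehresmann's theorem applies.
\end{proof}

The following construction is a version of the classical diffeomorphism between Hirzebruch surfaces of the same parity.

\begin{proposition}\label{prop:twist}
For each $l\in L$, there is a diffeomorphism of $X$ inducing $\sigma_l$ on $H^2(X;\Z)$.
\end{proposition}
\begin{proof}
Let $x$ and $y$ be the coordinates of weights $H_l$ and $E_l$. They have no common zero on $\overline Z$.

For each set $\{i,i'\}$ in Lemma~\ref{lem:couples}, let $(\xi,\eta)$ be $(z_i,z_{i'})$ or $(z_i,\bar z_{i'})$, chosen so that the weights of $\xi$ and $\eta$ are $D$ and $\rho_lD$ for some $D$. Interchanging $\xi$ and $\eta$ if necessary, we may assume that $\rho_lD=D-\lambda(H_l-E_l)$ with $\lambda$ a positive integer. Apply the transformation
$$
\begin{pmatrix}\xi\\ \eta\end{pmatrix}\longmapsto
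\frac1{\sqrt{|x|^{2\lambda}+|y|^{2\lambda}}}
\begin{pmatrix}y^\lambda&x^\lambda\\-\bar x^\lambda&\bar y^\lambda\end{pmatrix}
\begin{pmatrix}\xi\\ \eta\end{pmatrix}.
$$
It is unitary. Its two components have weights $D+\lambda E_l$ and $\rho_lD-\lambda E_l$, which are $\sigma_lD$ and $\sigma_l\rho_lD$ by \eqref{eq:lambda}.

Do this for all the sets $\{i,i'\}$, replace $y$ by $\bar y$, and keep the other coordinates. The resulting map preserves the norm of every block, so it is a diffeomorphism of $\overline Z$. Its $i$th coordinate has weight $\sigma_lD_i$ for every $i$. It is therefore equivariant with respect to the automorphism of $G$ dual to $\sigma_l$, and it descends to the required diffeomorphism of $\overline Z/G\cong X$.
\end{proof}

We also need the known fact that a signed fan equivalence is realized by a diffeomorphism; compare~\cite[Lemma~2.3]{HKM}. By~\cite[Theorem~4.1]{BM}, the moment-angle manifolds of combinatorially equivalent simple polytopes are equivariantly diffeomorphic for the coordinatewise torus actions. Suppose that $K=K'$ and that $v_i\mapsto\epsilon_iv_i'$ is a lattice isomorphism. Compose an equivariant diffeomorphism $Z\to Z'$ with conjugation of the coordinates with $\epsilon_i=-1$. This gives a diffeomorphism
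\begin{equation}\label{eq:signed}
\Phi\colon X\longrightarrow X'\qquad\text{with}\qquad\Phi^*D_i'=\epsilon_iD_i.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}\textup{(2)}]
By Proposition~\ref{prop:twist}, $\sigma$ is induced by a diffeomorphism $\Psi$ of $X$. In particular it preserves $I$. By \eqref{eq:sigma}, $F_U'\in I$ if and only if $F_U\in I$, so $K=K'$ by (a). Thus the fans are signed fan equivalent. With $\Phi$ as in \eqref{eq:signed}, we have $(\Phi\circ\Psi)^*D_i'=\epsilon_i\sigma(D_i)=\psi(D_i')$. The $D_i'$ generate the cohomology ring, so $\Phi\circ\Psi$ induces $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A primitive relation of degree one on a smooth toric Fano variety is extremal~\cite[Proposition~4.3]{Casagrande}, and hence is the class of an invariant rational curve. So $X$ and $X'$ have no such relation. The relations in \eqref{eq:four} have degree one, so both varieties are tame.

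Suppose that a primitive collection $P$ meets a pair $\{i,\bar\imath\}\neq P$ in $i$, and let $\gamma$ be the relation of the pair. The negative support of $\gamma-C_P$ is the nonempty face $P\setminus\{i\}$. By (c), $\deg C_P<\deg\gamma=2$, which is impossible. Hence both varieties are split.

Now Theorem~\ref{thm:general} gives $(3)\Rightarrow(4)$ and the last assertion, and \eqref{eq:signed} gives $(4)\Rightarrow(1)$. The implication $(1)\Rightarrow(2)$ is clear. Finally, $(2)\Rightarrow(3)$ follows from the topological invariance of rational Pontryagin classes~\cite{Novikov}, since the cohomology is torsion-free.
\end{proof}

\section{The exceptional relations}\label{sec:exceptional}

The first two relations in \eqref{eq:four} cannot be admitted without changing the statements above.

The fourfolds $X_{50}$ and $X_{57}$ of~\cite{HKM} both have a relation $v_1+v_2=w$, and they are diffeomorphic by~\cite{Choi}. The first has one pair of opposite rays and the second has two. Thus Theorem~\ref{thm:general}(1) fails for them, and Theorem~\ref{thm:main} does not extend to pseudo-index one as stated.

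The bundle $\mathbb P(\cO^{\oplus3}\oplus\cO(2))$ over $\CP^2$ has a relation $v_1+v_2+v_3=2w$. Its divisor classes are $x,x,x,y,y,y,y-2x$, and its cohomology ring is $\Z[x,y]/(x^3,y^3(y-2x))$. The substitution $y\mapsto x-y$ is a ring automorphism; this is the exceptional case found in~\cite[Lemma~3.10]{HT}. It preserves the Pontryagin classes, because
$$
e^{y-2x}-3e^{y-x}+3e^y-e^{y+x}=e^{y-2x}(1-e^x)^3.
$$
Here $J=0$, but the automorphism does not permute the divisor classes up to sign. So Proposition~\ref{prop:lift} fails.

We do not know whether the last two relations in \eqref{eq:four} must be excluded, or whether splitness is needed in Theorem~\ref{thm:general}(2). In pseudo-index at least two, Theorem~\ref{thm:main} reduces cohomological rigidity to an algebraic question. Every cohomology ring isomorphism in this class is induced by a diffeomorphism if and only if every such isomorphism preserves the Pontryagin classes.

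\end{document}
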